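# A short proof of purity for smooth morphisms of algebraic stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chowdhury and D'Angelo proved that $f_\#\simeq f_!\Sigma^{L_f}$ in stable motivic homotopy theory for every smooth morphism $f$ of algebraic stacks, representable or not. We give a short proof that uses no normal cones, no derived schemes and no Gysin maps. Its geometric ingredients are Weil restriction along a double cover of the affine line and the contractibility of the space of generators of a module. The proof also covers higher Artin stacks.

## 1. Introduction

Let $f:X\to Y$ be smooth, with diagonal $\Delta$ and cotangent complex $L_f$. Write $f_\#$ for the left adjoint of $f^*$, and $\Sigma^{L_f}$ for the twist given by the motivic $J$-homomorphism. Put $\Sigma_f=\mathrm{pr}_{2\#}\Delta_!$. The exchange transformation gives a map
$$\varphi_f:\ f_\#=f_\#\,\mathrm{pr}_{1!}\,\Delta_!\longrightarrow f_!\,\mathrm{pr}_{2\#}\,\Delta_!=f_!\Sigma_f .$$

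**Theorem.** *Let $f:X\to Y$ be any smooth morphism of algebraic stacks, or of higher Artin stacks.*

*(a) The map $\varphi_f$ is an equivalence.*

*(b) There is an equivalence $\Sigma_f\simeq\Sigma^{L_f}$, compatible with base change in $Y$.*

*Hence $f_\#\simeq f_!\Sigma^{L_f}$ and $f^!\simeq\Sigma^{L_f}f^*$.*

**Previous proofs.** For schemes this is due to Morel–Voevodsky, Ayoub and Cisinski–Déglise [MV, Ay, CiD]. For stacks it is the main result of Chowdhury–D'Angelo [CD, Theorem 2 and §5.1]. They deduce (a) from the compatibility of $\varphi_f$ with composition. For (b) they prove homotopy purity for all representable maps between smooth stacks, using deformation to the intrinsic normal cone [AP] and a double deformation.

Khan [K1] gave an axiomatic proof of duality with the formal twist $\Sigma_f$. In [K2] the version with $L_f$ appears as the smooth case of a Gysin transformation. That transformation uses the derived deformation to the normal bundle, whose algebraicity is the main technical result of [HKR].

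**What is new.** The contribution is the proof of (b), which has two steps.

1. We reduce to vector bundle stacks by mapping the double cover $x(x-t)=0$ of the $t$-line into a smooth stack (§4). This cover is finite and flat, so the mapping stack is smooth and algebraic for elementary reasons.
2. We identify the Thom object of a vector bundle stack $\mathbb V(E)$ with $J(E)$ (§5). This needs an argument because $E$ need not have a global resolution; in [CD] the identification is made without a separate proof. We add generators to $E$ one at a time. The indexing category is $\mathbb N$, so no higher coherences have to be checked.

Part (a) is a short induction (§3), streamlining [CD, §4.5] and [K1].

Several ingredients have precedents. The double cover occurs in the formal deformation to the normal bundle of [GR, Ch. 9]. Constancy of a dualizing object along $\mathbb A^1$ is used in [Za], following Clausen–Scholze. Our contraction is the usual one for infinite Stiefel varieties, compare [MV, §4.2]. The homotopy from $N\oplus N[1]$ to $0$ occurs in [Bl].

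No result of [CD, K1, K2, AP, HKR] is used. The known foundations for stacks are reproved in §7.

## 2. Conventions and inputs

A *prestack* is a presheaf of spaces on ordinary affine schemes, in a fixed universe. The letters $T,T'$ denote affine schemes.

**Artin morphisms.** Let $X\to Y$ be a morphism of prestacks, and consider its base changes $X_T$ along all maps $T\to Y$.

- It has *level $0$* if each $X_T$ is affine and of finite type over $T$.
- It has *level $n\ge1$* if each $X_T$ is an étale sheaf covered by its *charts*. A chart is a smooth morphism $U\to X_T$ of level $n-1$, with $U$ affine and of finite type over $T$.

The morphism is *smooth* if these affine schemes are smooth over $T$. It is *Artin* if it has some level. Up to a shift of index, these are the geometric morphisms locally of finite type of [TV, §1.3.3]. Level $n$ implies level $n+1$. Having level $n$ is stable under composition, base change and diagonals, and is étale-local on the target. A locally finite type morphism of algebraic stacks has level $3$.

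Let $E$ be a perfect complex on a prestack $S$, of cohomological Tor-amplitude $[0,m]$. Then $\mathbb V(E):T\mapsto\mathrm{Map}(E_T,\mathcal O_T)$ is smooth over $S$ [To, §3.3]. A cofibre sequence $E\to E'\to E''$ of such complexes makes $\mathbb V(E')\to\mathbb V(E)$ a $\mathbb V(E'')$-torsor, hence a smooth map. If $Z\to S$ is smooth, then $L_{Z/S}$ is such a complex and $\mathbb V(L_{Z/S})$ is the tangent stack $T\mapsto\mathrm{Map}_S(T[\varepsilon],Z)$. For algebraic stacks one can take $m=1$.

**Motivic inputs.** We use the following facts about affine schemes.

**(I1)** $\mathrm{SH}$ is a presentable six-functor formalism, with $p_!$ defined for $p$ of finite type. It satisfies Nisnevich descent and localization. Pullback along $\mathbb A^1_T\to T$ is fully faithful. For $f$ smooth, $f_\#$ exists and satisfies base change and the projection formula.

**(I2)** Consider a cartesian square
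$$\begin{array}{ccc}X'&\xrightarrow{\ p'\ }&X\\ {\scriptstyle f'}\downarrow\ &&\ \downarrow{\scriptstyle f}\\ Y'&\xrightarrow{\ p\ }&Y\end{array}\tag{1}$$
with $f$ smooth and $p$ of finite type. The map
$$\mathrm{Ex}(f,p):f_\#p'_!\to p_!f'_\#$$
adjoint to $p'_!\to p'_!f'^*f'_\#\simeq f^*p_!f'_\#$ is an equivalence.

**(I3)** There is a natural $E_\infty$-map $J:K(T)\to\mathrm{Pic}\,\mathrm{SH}(T)$. On vector bundles it is the Thom space $V/(V\smallsetminus0)$, where $V=\mathbb V(E)$, with its usual product isomorphisms.

For (I1) and (I2) see [Ay, CiD], [Ho2, §6] and, without noetherian hypotheses, [Ho1, App. C] and [K3]. For (I3) see [BH, §16.2].

For a prestack $X$ put $\mathrm{SH}(X)=\lim_{T\to X}\mathrm{SH}(T)$. Homotopy invariance and localization pass to this limit. By (I3), a perfect complex $E$ on $X$ gives an invertible object $J(E)\in\mathrm{SH}(X)$, multiplicative in cofibre sequences. Put $\Sigma^E=J(E)\otimes-$. On algebraic stacks these are the category $\mathcal{SH}_{\rm ext}$ and the Borel $J$-homomorphism of [CD].

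**Foundations.** The following known facts are proved in §7.

- **(F1)** Weil restriction along a finite locally free morphism preserves fibre products and smooth morphisms of level $n$.
- **(F2)** Let $X\to T$ have level $n\geq1$. Every map $T'\to X$ lifts to charts Nisnevich-locally on $T'$. Hence, for any $X'\to X$, the pullbacks along the maps $U\times_XX'\to X'$, with $U$ a chart, are jointly conservative.
- **(F3)** For smooth $f$, the functor $f_\#$ exists and satisfies base change and the projection formula.
- **(F4)** The six-functor formalism extends to prestacks, with $p_!$ defined for all Artin morphisms $p$. In particular $p_!$ preserves colimits and satisfies base change and the projection and Künneth formulas.

## 3. The exchange map

**Proposition 1.** *For every cartesian square (1) of prestacks with $f$ smooth and $p$ Artin, $\mathrm{Ex}(f,p)$ is an equivalence.*

*Proof.* Let $\mathrm E(a,b)$ be the assertion for $f$ of level $a$ and $p$ of level $b$. Being a mate of base change, $\mathrm{Ex}$ is compatible with pullback in $Y$ and with pasting of squares. We may therefore always assume $Y$ affine, and $\mathrm E(0,0)$ is (I2). Assume $\mathrm E(n-1,n-1)$.

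To prove $\mathrm E(n,n-1)$, let $u:U\to X$ be a chart, and let $u'$ be its base change to $X'$. Pasting gives
$$\mathrm{Ex}(fu,p)=\big(\mathrm{Ex}(f,p)\,u'_\#\big)\circ\big(f_\#\,\mathrm{Ex}(u,p')\big).$$
Both $\mathrm{Ex}(fu,p)$ and $\mathrm{Ex}(u,p')$ are invertible by induction. So $\mathrm{Ex}(f,p)$ is invertible on the image of each $u'_\#$. By (F2) these images generate $\mathrm{SH}(X')$ under colimits.

To prove $\mathrm E(n,n)$, let $v:V\to Y'$ be a chart, and let $v'$ be its base change to $X'$. Pasting gives
$$\mathrm{Ex}(f,pv)=\big(p_!\,\mathrm{Ex}(f',v)\big)\circ\big(\mathrm{Ex}(f,p)\,v'_!\big).$$
By $\mathrm E(n,n-1)$, the map $\mathrm{Ex}(f,p)$ is invertible on the image of $v'_!$. By induction $\mathrm{Ex}(v',v')$ is invertible, so $v'_\#\simeq v'_!\Sigma_{v'}$. The images of the $v'_!$ thus contain those of the $v'_\#$, and they generate. ∎

Taking $p=f$ proves part (a) of the Theorem.

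A *pointed smooth stack* over a prestack $S$ is a smooth morphism $p:Z\to S$ with a section $s$. Its *Thom object* is
$$\theta(Z)=p_\#s_!\mathbf 1\in\mathrm{SH}(S).$$
It commutes with base change, and the projection formulas give $p_\#s_!\simeq\theta(Z)\otimes-$.

Let $g:Z'\to Z$ be a smooth pointed map. Let $i:F\to Z'$ be its fibre over $s$, with structure map $p_F$ and section $s_F$. Proposition 1 gives $g_\#i_!\simeq s_!p_{F\#}$, so
$$\theta(Z')=p_\#g_\#i_!s_{F!}\mathbf 1\simeq p_\#s_!\,\theta(F)\simeq\theta(Z)\otimes\theta(F).\tag{2}$$

## 4. Reduction to the tangent space

**Proposition 2.** *For a pointed smooth stack $(Z,s)$ over $S$ there is an equivalence $\theta(Z)\simeq\theta(\mathbb V(s^*L_{Z/S}))$, compatible with base change.*

*Proof.* Consider the finite free double cover
$$C=\operatorname{Spec}\mathbb Z[t,x]/(x(x-t))\longrightarrow\operatorname{Spec}\mathbb Z[t]=\mathbb A^1 .$$
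Define $RZ$ over $\mathbb A^1_S$ by $RZ(T)=\mathrm{Map}_S(C\times_{\mathbb A^1}T,Z)$, pointed by the constant map at $s$. By (F1), $RZ$ is smooth over $\mathbb A^1_S$, and $R$ preserves smooth maps and their fibres. For a smooth pointed map $Z'\to Z$ with fibre $F$, formula (2) therefore gives
$$\theta(RZ')\simeq\theta(RZ)\otimes\theta(RF).\tag{3}$$

Let $r:\mathbb A^1_S\to S$ be the projection. Call $M\in\mathrm{SH}(\mathbb A^1_S)$ *constant* if it is invertible and lies in the image of $r^*$. Since $r^*$ is fully faithful, the second condition says that $M\to r^*r_\#M$ is an equivalence. Constancy can thus be checked on affine schemes over $S$, and Nisnevich-locally on them. If two of the three objects in (3) are constant, so is the third.

We show that $\theta(RZ)$ is constant, by induction on the level of $Z\to S$. We may take $S$ affine and work locally on it.

In level $0$, $Z$ is a smooth affine $S$-scheme. Choose coordinates along $s$. They give an open neighbourhood $Z'$ of $s$ and an étale pointed map $Z'\to\mathbb A^d_S$. After shrinking $Z'$, the fibre over $0$ is exactly $s(S)$. Then both $Z'\to Z$ and $Z'\to\mathbb A^d_S$ have fibre $S$, so (3) gives
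$$\theta(RZ)\simeq\theta(RZ')\simeq\theta(R\mathbb A^d).$$
Since $R\mathbb A^d$ is the trivial vector bundle of rank $2d$, this object is constant.

In level $n\ge1$, by (F2) the section $s$ lifts locally to a chart $Z'\to Z$. Then $Z'$ has level $0$ and the fibre $F$ has level $n-1$. Formula (3) completes the induction.

As $r^*$ is fully faithful, the restrictions of $\theta(RZ)$ to $t=1$ and $t=0$ are canonically equivalent. The fibre of $RZ$ at $t=1$ is $Z\times_SZ$. The fibre at $t=0$ is the tangent stack, which is smooth over $Z$ with fibre $\mathbb V(s^*L_{Z/S})$. Applying (2) to both gives
$$\theta(Z)\otimes\theta(Z)\simeq\theta(Z)\otimes\theta(\mathbb V(s^*L_{Z/S})).$$
The left side is invertible because $\theta(RZ)$ is. So $\theta(Z)$ is invertible, and we cancel it. Every map used to construct this equivalence commutes with base change. ∎

## 5. Vector bundle stacks

Let $\mathcal V_m$ be the prestack of perfect complexes of Tor-amplitude $[0,m]$. For such a complex $E$ on any prestack, put
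$$\delta(E)=\theta(\mathbb V(E))\otimes J(E)^{-1}.$$
This commutes with base change. By (2) and the multiplicativity of $J$, a cofibre sequence $E\to E'\to E''$ of such complexes gives
$$\delta(E')\simeq\delta(E)\otimes\delta(E'').\tag{4}$$

For direct sums we use a specific equivalence $\kappa:\delta(E\oplus E')\simeq\delta(E)\otimes\delta(E')$. It comes from the monoidal structure of $J$ and the Künneth equivalences
$$(s\times s')_!\mathbf 1\simeq s_!\mathbf 1\boxtimes s'_!\mathbf 1,\qquad (p\times p')_\#(A\boxtimes A')\simeq p_\#A\otimes p'_\#A'.$$
We never need to compare $\kappa$ with (4).

Write $\delta\in\mathrm{SH}(\mathcal V_m)$ for the value on the universal complex. A *trivialization* is an equivalence $\mathbf 1\to\delta$.

**Proposition 3.** *There is a trivialization of $\delta$ on each $\mathcal V_m$, extending the one on $\mathcal V_{m-1}$ when $m\geq1$.*

*Proof.* We begin with $\mathcal V_0$. Let $p:V\to S$ be a vector bundle, with zero section $s$ and open complement $j$. Its Thom space is $p_\#G_V$, where $G_V=\mathrm{cofib}(j_\#\mathbf 1\to\mathbf 1)$.

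Both $G_V$ and $s_!\mathbf 1$ vanish off the zero section, and both restrict canonically to $\mathbf 1$ on it. By localization, $s^*$ is fully faithful on objects vanishing off the zero section. So there is a unique equivalence $G_V\simeq s_!\mathbf 1$ restricting to the identity. It respects products, because the product equivalences on both sides restrict to the identity on the zero section. Applying $p_\#$ gives a trivialization $\tau$ on $\mathcal V_0$ with
$$\kappa\circ\tau_{E\oplus E'}\simeq\tau_E\otimes\tau_{E'}.\tag{5}$$

Now suppose that $\tau$ has been constructed on $\mathcal V_m$. We extend it to $\mathcal V_{m+1}$. For algebraic stacks only the case $m=0$ is needed.

**Step 1: stabilization.** Put $N=\mathcal O[-m]$ and $\alpha(E)=E\oplus N$. The map $\alpha$ preserves $\mathcal V_m$ and $\mathcal V_{m+1}$. Together, $\kappa$ and $\tau_N$ give an equivalence $\sigma:\alpha^*\delta\to\delta$ on $\mathcal V_{m+1}$. We claim that there are trivializations $\tau^0=\tau,\tau^1,\tau^2,\dots$ on $\mathcal V_m$ with
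$$\sigma\circ\alpha^*\tau^{n+1}\simeq\tau^n.\tag{6}$$

For $m=0$, take $\tau^n=\tau$ and use (5).

For $m\ge1$, the family $\mathrm{cofib}(t:N\to N)$ over $\mathbb A^1$ joins $N\oplus N[1]$ to $0$ inside $\mathcal V_m$. So $\alpha$ has an inverse up to $\mathbb A^1$-homotopy, namely $E\mapsto E\oplus N[1]$. By homotopy invariance, $\alpha^*$ is bijective on $\pi_0\mathrm{Aut}(\mathbf 1_{\mathcal V_m})$. Homotopy classes of trivializations form a torsor under this group, so (6) can be solved recursively.

**Step 2: adding generators.** Let $Q_n$ be the prestack of pairs
$$\big(E\in\mathcal V_{m+1},\quad \xi:\mathcal O^n[-m-1]\to E\big).$$
Define $q_n,c_n:Q_n\to\mathcal V_{m+1}$ by $q_n(E,\xi)=E$ and $c_n(E,\xi)=\mathrm{cofib}(\xi)$. There is a cofibre sequence
$$E\to\mathrm{cofib}(\xi)\to N^{\oplus n}.\tag{7}$$

Let $P_n=c_n^{-1}(\mathcal V_m)\subset Q_n$. A point $(E,\xi)$ over an affine scheme lies in $P_n$ exactly when $\xi$ generates the top cohomology module $H^{m+1}(E)$. Note that $Q_0=\mathcal V_{m+1}$ and $P_0=\mathcal V_m$.

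The maps $\iota_n:Q_n\to Q_{n+1}$, $\xi\mapsto(\xi,0)$, send $P_n$ to $P_{n+1}$ and satisfy $c_{n+1}\iota_n\simeq\alpha c_n$. Hence the objects $M_n=c_n^*\delta$, with the equivalences $c_n^*\sigma:\iota_n^*M_{n+1}\to M_n$, define
$$M\in\lim_n\mathrm{SH}(Q_n).$$
By (6), the maps $c_n^*\tau^n$ define an equivalence $\mathbf 1\to M|_P$ in $\lim_n\mathrm{SH}(P_n)$. No further coherence is required, because the $\infty$-category $\mathbb N$ is freely generated by the arrows $n\to n+1$.

**Step 3: $M$ is the pullback of $\delta$.** The homotopy $\xi\mapsto t\xi$ contracts $Q_n$ onto its zero section over $\mathcal V_{m+1}$. So $q_n^*$ is fully faithful. By (4) and (7),
$$M_n\simeq q_n^*\big(\delta\otimes\delta(N^{\oplus n})\big),$$
so $M_n$ lies in the essential image of $q_n^*$. These essential images form a tower of equivalences. Therefore $M$ is the pullback of $M_0=\delta$, by an equivalence that is the identity for $n=0$.

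**Step 4: the functor $\mathrm{SH}(\mathcal V_{m+1})\to\lim_n\mathrm{SH}(P_n)$ is fully faithful.** Fix $A,A'\in\mathrm{SH}(\mathcal V_{m+1})$. For a prestack $W$ over $\mathcal V_{m+1}$, let $h(W)$ be the mapping spectrum from $A_W$ to $A'_W$. The functor $h$ is $\mathbb A^1$-invariant and turns colimits into limits. Writing $\mathcal V_{m+1}$ as a colimit of affine schemes $T$, we reduce to proving
$$h(T)\simeq\lim_n h(P_{n,T}).$$

Let $E$ be the given complex on $T$. Choose generators $e=(e_1,\dots,e_k)$ of the finitely generated module $H^{m+1}(E)$. The homotopies
$$\xi\mapsto(\xi,te)\qquad\text{and}\qquad\xi\mapsto(t\xi,e)$$
both map $P_{n,T}\times\mathbb A^1$ into $P_{n+k,T}$. They join the transition map $\xi\mapsto(\xi,0)$ to the constant map $(0,e)$.

Hence the image of $\pi_ih(P_{n+k,T})$ in $\pi_ih(P_{n,T})$ lies in the image of $\pi_ih(T)$. For $n\ge k$ the map $\pi_ih(T)\to\pi_ih(P_{n,T})$ is injective, because $P_{n,T}\to T$ has a section. So the tower $\pi_ih(P_{n,T})$ is pro-isomorphic to the constant tower $\pi_ih(T)$. The Milnor sequence gives the claim.

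By Steps 2 and 3, the image of $\delta$ in $\lim_n\mathrm{SH}(P_n)$ has a trivialization. By Step 4 it comes from a trivialization on $\mathcal V_{m+1}$. Its restriction to $P_0=\mathcal V_m$ is $\tau^0=\tau$. ∎

## 6. Proof of the Theorem

Part (a) was proved in §3. For (b), regard $Z=X\times_YX$ as a pointed smooth stack over $X$, using $\mathrm{pr}_2$ and $\Delta$. Then $\Sigma_f\simeq\theta(Z)\otimes-$ and $\Delta^*L_{Z/X}\simeq L_f$. Propositions 2 and 3 give
$$\theta(Z)\simeq\theta(\mathbb V(L_f))\simeq J(L_f).$$
The first equivalence commutes with base change. So does the second, since it is pulled back from $\mathcal V_m$. ∎

The derived version in [CD, §5.1] follows, because the formalism there factors through classical truncation. A smooth map $f$ truncates to a smooth map whose cotangent complex is the restriction of $L_f$.

Homotopy purity, which is an input in [CD], also follows as an equivalence of functors. If $g:X\to Y$ is a map of smooth $S$-stacks with structure maps $q$ and $p$, then
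$$p_\#g_!\simeq q_!\Sigma^{g^*L_p}\simeq q_\#\Sigma^{-L_g}.$$

## 7. Foundations

The statements in this section are known. For (F2) compare [LMB, §6] and [DH]. For (F3) and (F4) compare [CD, K1].

**Proof of (F1).** Let $\rho:C\to B$ be finite locally free. The Weil restriction $\rho_*$ is a right adjoint, so it preserves fibre products. By base change it remains to treat the case where $B$ is affine and $W\to C$ is smooth of level $n$. We must show that $\rho_*W\to B$ is smooth of level $n$. For $n=0$ this is classical [BLR, §7.6].

Let $n\ge1$, and let $U\to W$ be a chart. By induction, $\rho_*U\to\rho_*W$ is a chart of the étale sheaf $\rho_*W$, and $\rho_*U$ is smooth over $B$.

These charts cover. Finite disjoint unions of charts are charts, so a map $C_T\to W$ lifts to a single chart over an affine étale cover of $C_T$. That cover splits étale-locally on $T$, because a finite algebra over a strictly henselian local ring is a finite product of such rings. ∎

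**Proof of (F2).** We first lift a field-valued point $x:\operatorname{Spec}k\to X$, by induction on $n$. The point lifts to a chart $U$ over a finite separable extension $k[y]/(g)$, say of degree $d$.

Let $B$ be the affine $T$-scheme of monic polynomials of degree $d$ with invertible discriminant. Let $C\to B$ be the finite étale scheme of roots. Let $W$ be the Weil restriction of $U\times_TC$ along $X\times_TC\to X\times_TB$. Then $x$ lifts to $W$, and $W\to X$ is smooth of level $n-1$ by (F1).

Étale-locally on $B$, the stack $W$ is a base change of the $d$-fold product $U\times_X\dots\times_XU$. So $W\to T$ has level $n-1$. If $n=1$, then $W$ is itself a chart of $X$. Otherwise $x$ lifts by induction to a chart of $W$, which is also a chart of $X$.

Now take $T'\to X$ and a point $z\in T'$. Apply the field case first to $X$ and then to $U\times_XT'$. This gives a smooth affine $T'$-scheme that maps to $U\times_XT'$ and has a $k(z)$-point over $z$. By Hensel's lemma it has a section on a Nisnevich neighbourhood of $z$. Conservativity follows from Nisnevich descent. ∎

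This argument does not use that $X$ is locally of finite type over $T$, so it applies to every algebraic stack.

**Proof of (F3).** We use induction on the level. Left adjoints satisfying base change pass to limits of categories [HA, 4.7.4.18]. So it suffices to treat an affine target and base change between affine targets. Level $0$ is (I1).

In higher level, let $u$ run through the charts of $X$. The functors $u^*$ and $u^*f^*=(fu)^*$ preserve limits by induction, and the $u^*$ are jointly conservative. So $f^*$ preserves limits and has a left adjoint. Base change and the projection formula can be checked on the generators $u_\#A$. There they follow from the same statements for $u$ and $fu$. ∎

**Proof of (F4).** We use the formal extension theorem [HM, Theorem 3.4.11], applied to affine schemes with the trivial topology. It extends the formalism uniquely to prestacks, with $p_!$ defined on a class $\mathcal E$. This class contains the finite type maps of affine schemes and is stable under composition and base change. It has two further properties.

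- A map lies in $\mathcal E$ if all its base changes to affine schemes do.
- A map $p$ lies in $\mathcal E$ if there are maps $u_i\in\mathcal E$ such that all $pu_i\in\mathcal E$ and $\mathrm{SH}^!$ satisfies descent along every base change of the family $(u_i)$.

So $\mathcal E$ contains the maps of level $0$. Suppose it contains those of level $n-1$. Then Proposition 1 holds for those maps, since its proof involves no map of higher level. It remains to prove $!$-descent along any base change $(u_i:U_i\to X')$ of the charts of a map $X\to T$ of level $n$.

Let $v:V\to X'$ run through the Čech diagram of this family. All its maps have level $n-1$. Consider the adjunction
$$\lim\nolimits_V\mathrm{SH}^!(V)\rightleftarrows\mathrm{SH}(X'),\qquad (A_V)\mapsto\operatorname{colim}v_!A_V,\qquad A\mapsto(v^!A).$$
Both functors commute with pullback along each $u_i$. For the first this is base change. For the second it is Proposition 1, after passing to right adjoints. Over $U_i$ the family has a section, so there the adjunction is an equivalence. By the conservativity in (F2), its unit and counit are invertible over $X'$. ∎

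The extension is unique at each stage, so on algebraic stacks we obtain the exceptional functors of [CD].

**The Morel–Voevodsky description.** The comparison theorem [CD, Theorem 1] was not needed above. For completeness we prove it by running the descent argument of [CD] directly on spectra.

For a qcqs algebraic stack $X$, consider the site of smooth finitely presented $X$-stacks. Its covers are the families that have Nisnevich-local sections after every base change to a scheme. Let $\mathrm{SH}_{\rm cl}(X)$ be the category of $\mathbb P^1$-spectra in $\mathbb A^1$-invariant sheaves on this site. The claim is that $\mathrm{SH}_{\rm cl}(X)\simeq\mathrm{SH}(X)$.

Suppose first that $X$ is affine. By (F2), every object of level $n\geq1$ is covered by charts, and their iterated fibre products have level $n-1$. Every cover is refined by smooth maps from affine schemes. These are the hypotheses under which the comparison lemma [Ho1, Lemma C.3] identifies sheaves on objects of level $n$ with sheaves on objects of level $n-1$. Descending to level $0$ proves the affine case.

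For smooth $u$, the functor $u^*$ on $\mathrm{SH}_{\rm cl}$ is termwise restriction. Its left adjoint satisfies base change, as one checks on desuspensions of representables. Restriction along a smooth cover $(u_i)$ is conservative by the sheaf condition. The argument in the proof of (F4), applied to $A\mapsto(v^*A)$ and its right adjoint $(A_V)\mapsto\lim v_*A_V$, therefore gives descent for $\mathrm{SH}_{\rm cl}$.

Both sides of the natural functor $\mathrm{SH}_{\rm cl}(X)\to\lim_{T\to X}\mathrm{SH}_{\rm cl}(T)=\mathrm{SH}(X)$ thus satisfy descent. Čech diagrams of smooth covers by affine schemes reduce the claim successively to algebraic spaces, separated schemes and affine schemes. ∎
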